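\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathrsfs,stmaryrd,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\V}{\mathcal{V}}
\newcommand{\Bas}{\mathcal{B}}
\newcommand{\catC}{\mathsf{C}}
\newcommand{\catD}{\mathsf{D}}
\newcommand{\T}{\mathscr{T}}
\newcommand{\Syn}{\mathrm{Syn}}
\newcommand{\Lng}{\mathrm{Lng}}
\newcommand{\Tm}{\mathrm{Tm}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Theo}{\mathsf{Th}}
\newcommand{\id}{\mathsf{id}}
\newcommand{\sw}{\mathsf{sw}}
\newcommand{\app}{\mathsf{app}}
\newcommand{\dis}{\mathtt{dis}}
\newcommand{\unit}{{\ast}}
\newcommand{\at}{\mathbin{@}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\el}[1]{\langle #1\rangle}
\newcommand{\Let}[3]{\mathtt{let}\ #1\ \mathtt{be}\ #2\ \mathtt{in}\ #3}

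\begin{document}

\title[An elementwise proof for enriched autonomous categories]
{An elementwise proof of the internal language theorem for autonomous
categories enriched over generalised metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{linear $\lambda$-calculus, quantale, enriched category, internal language}

\begin{abstract}
Dahlqvist and Neves equipped linear $\lambda$-calculus with equations labelled
by the elements of a quantale. They proved that their deductive system is sound
and complete for autonomous categories enriched over generalised metric spaces,
and that its theories are equivalent to such categories.

We give a short, self-contained proof of both theorems. It rests on one fact,
true of syntax and semantics alike: evaluating morphisms at a pattern of
variables, such as $(x\otimes y)\otimes z$, is an isometry. In the semantics
this yields one abstraction lemma that accounts for every binder of the
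calculus. In the syntax it reduces each axiom of a symmetric monoidal category
to an evaluation. The only theorem imported is Mac Lane's coherence theorem.
The symmetric and affine variants are covered too.
\end{abstract}

\maketitle

\section{Introduction}

A program assembled from imprecise components, such as noisy gates or inexact
timers, rarely equals its specification, and one would like to know how far
apart the two are. For linear $\lambda$-calculus, Dahlqvist and
Neves~\cite{DN22,DN23} address this question with equations $v=_q w$ whose label
lies in a quantale $\V$. Depending on $\V$, these express inequalities or bounds
on distances. For instance, if an operation $\mathtt U$ has an imperfect
implementation $\mathtt U'$, then the metric axiom on the left yields the
theorem on the right:
\[
 \mathtt U(x)=_\epsilon\mathtt U'(x)
 \qquad\qquad
 \lambda x.\,\mathtt U(\mathtt U(x))=_{2\epsilon}
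 \lambda x.\,\mathtt U'(\mathtt U'(x)).
\]
Their main result is that the derivable equations are exactly those valid in
autonomous (symmetric monoidal closed) categories whose hom-sets are generalised
metric spaces, and that theories and such categories are equivalent notions.

Most of the proof is bookkeeping. A context denotes a tensor product with a
fixed order and bracketing. Each step therefore carries morphisms that split,
join and shuffle these products, and they must be moved past substitutions and
past the structure maps of monoidal functors. The purpose of this paper is to
do without those calculations.

\medskip\noindent\textbf{Contributions.}
We prove the soundness and completeness theorem (Theorem~\ref{thm:complete}) and
the equivalence theorem (Theorem~\ref{thm:equiv}) of
\cite[\S3.4--3.5]{DN23}, under the same hypotheses. Completeness still comes from
the term model. The difference is that we study a morphism by applying it to
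\emph{elements}, which depend on an unordered set of variables. There are three
steps.
\begin{enumerate}
\item A pattern of variables can be abstracted from an element in exactly one
way. All three binders of the calculus are abstractions of this kind, so a
single lemma gives soundness.
\item Eight identities, displayed in \eqref{E}, say how the structure of an
autonomous category acts on elements. Read as definitions, they turn the syntax
into an autonomous category whose elements are the terms. This gives completeness.
\item The same identities show that a model is a strict functor. For the internal
language of a category this functor is an isometry on hom-sets. This gives the
equivalence.
\end{enumerate}
Three parts of the original proof become unnecessary: the calculus of split, join
and shuffle morphisms, the induction that carries a model along a non-strict
functor, and the prior development of the unenriched theory. We also prove two
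facts that \cite{DN23} uses without a detailed proof, namely that the term model
is autonomous and that it interprets each term as itself.

\medskip\noindent\textbf{Outline.}
Section~\ref{sec:back} collects the definitions needed to state the theorems.
Section~\ref{sec:main} contains the whole proof. Section~\ref{sec:concl} treats
symmetric and affine theories, and recovers the correspondence between models and
functors, which the proof does not need.

\medskip\noindent\textbf{Related work.}
The unenriched theorems go back to Mackie, Rom\'an and Abramsky~\cite{MRA93}; see
also~\cite{MMPR05}. Metric equations are due to Mardare, Panangaden and
Plotkin~\cite{MPP16}. The system of~\cite{DN23} has been extended with graded
modalities~\cite{DN23b} and with additive disjunction~\cite{NS26}, the latter
again with split, join and shuffle morphisms. Quantitative theories of string
diagrams are studied in~\cite{LRSZ24}. From~\cite{DN23} we keep the distance on
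terms and the short argument of Lemma~\ref{lem:labels}.

The ideas behind our simplification have a long history. Elements are the arrows
of the multicategory underlying a monoidal category. Deriving the monoidal axioms
from the universal property of the tensor is an idea of
Lambek~\cite{Lam69,Lam89}, developed by Hermida~\cite{Her00} and applied to linear
type theories in~\cite{Shu16,Oli23}. Jay~\cite{Jay89} compares morphisms of a
monoidal category by applying them to variables. Unordered tensor products appear
in~\cite[\S1]{DM82}, and a uniform $\mathtt{let}$ over patterns in~\cite{Abr93}.
A proof through multicategories would verify their axioms on both sides and then
need a symmetric, closed and enriched form of Hermida's equivalence with monoidal
categories. Our contribution is a direct argument that needs neither, and that
handles distances in the same steps as equalities.

\section{Background: linear $\V\lambda$-theories and their models}
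\label{sec:back}

\subsection{Preliminaries}
Throughout, $\V$ is a commutative quantale with product $\cdot$ whose unit is the
top element $\top$. We write $r\ll q$ if every set with join above $q$ has a finite
subset with join above $r$. As in~\cite{DN23}, $\V$ is continuous and has a basis
$\Bas$ that contains $\top$ and is closed under products and finite joins. In
particular, for all $q\in\V$,
\begin{equation}\label{basis}
 q=\bigvee\{r\in\Bas\mid r\ll q\}=\bigvee\{r\in\Bas\mid r\le q\}.
\end{equation}
A \emph{$\V$-category} is a set with a $\V$-valued function $d$ such that
$d(x,x)=\top$ and $d(x,y)\cdot d(y,z)\le d(x,z)$. It is \emph{separated} if
$d(x,y)=d(y,x)=\top$ implies $x=y$. A map $\varphi$ is \emph{non-expansive} if
$d(x,y)\le d(\varphi x,\varphi y)$, and an \emph{isometry} if it is a bijection
that preserves $d$. Mutually inverse non-expansive maps are isometries. The words
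`small' and `class' refer to a fixed Grothendieck universe.

In an autonomous category we write
$\alpha:X\otimes(Y\otimes Z)\to(X\otimes Y)\otimes Z$ for the associator,
$\ell$ and $\rho$ for the unitors, $\sw$ for the symmetry,
$\app:(X\multimap Y)\otimes X\to Y$ for evaluation, and $\overline f$ for the
curried form of $f$. Iterated tensors are bracketed to the left.

\begin{defi}
An autonomous category is \emph{enriched} if its hom-sets are separated
$\V$-categories and
\begin{equation}\label{enr}
\begin{gathered}
 d(f,f')\cdot d(g,g')\le d(g\circ f,\,g'\circ f'),\qquad
 d(f,f')\cdot d(g,g')\le d(f\otimes g,\,f'\otimes g'),\\
 d(\overline f,\overline{f'})=d(f,f').
\end{gathered}
\end{equation}
An \emph{enriched autonomous functor} is a strong symmetric monoidal functor
$(F,u,\mu)$ that is non-expansive on hom-sets and for which
$\theta=\overline{F\app\circ\mu}:F(X\multimap Y)\to(FX\multimap FY)$ is invertible.
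It is \emph{strict} if $u$, $\mu$ and $\theta$ are identities.
\end{defi}

These are the $\V\text{-}\mathsf{Cat}_{\mathsf{sep}}$-autonomous categories and
functors of~\cite{DN23}. By \eqref{enr}, composition with a fixed morphism is
non-expansive, so composition with an isomorphism is an isometry.

A \emph{stage} is a finite set $S$ of variables, each variable $x$ being labelled
by an object $|x|$. A \emph{pattern} on $S$ is an expression built from $\unit$
and the variables of $S$ by $\otimes$, in which each of these variables occurs
exactly once. It determines an object $|p|$, with $|\unit|=I$. A
\emph{rearrangement} of patterns is formed by composing and tensoring identities
and the moves
\[
 p\otimes(p'\otimes p'')\leftrightarrow(p\otimes p')\otimes p'',\qquad
 \unit\otimes p\leftrightarrow p,\qquad p\otimes\unit\leftrightarrow p,\qquad
 p\otimes p'\to p'\otimes p .
\]
It denotes a morphism built in the same way from $\alpha^{\pm1}$, $\ell^{\pm1}$,
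$\rho^{\pm1}$ and $\sw$.

\begin{thm}[Coherence, {\cite[XI.1]{Mac98}}]
Let $p,p'$ be patterns on the same stage in a symmetric monoidal category. There is
a rearrangement from $p$ to $p'$, and all such rearrangements denote the same
isomorphism $\kappa_{p,p'}:|p|\to|p'|$.
\end{thm}

\subsection{The deductive system}
Types are generated from a class of ground types by $I$, $\otimes$ and
$\multimap$. There is a class of operation symbols $\omega:A_1,\dots,A_n\to A$
with $n\ge1$. A context is a finite set of typed variables, and $\Gamma,\Delta$
denotes a disjoint union. Terms are formed as in the top part of
Figure~\ref{fig:rules}. We write $\at$ for application. The letter $e$ stands for
an \emph{elementary pattern}, either $\unit$ or $x\otimes y$, so that
$\mathtt{let}$ covers the eliminators of both $I$ and $\otimes$. Bound variables
are always chosen fresh. The context of a subterm consists of its free variables
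and determines its type, so derivations are unique. The usual induction shows that
substitution preserves typing.

\begin{figure}[t]
\small
\begin{gather*}
 \frac{}{x:A\rhd x:A}\qquad
 \frac{}{\rhd\,\unit:I}\qquad
 \frac{\Gamma\rhd v:A\quad\Delta\rhd w:B}{\Gamma,\Delta\rhd v\otimes w:A\otimes B}\qquad
 \frac{\Gamma_i\rhd v_i:A_i\quad(1\le i\le n)}
      {\Gamma_1,\dots,\Gamma_n\rhd\omega(v_1,\dots,v_n):A}\\[4pt]
 \frac{\Gamma,x:A\rhd v:B}{\Gamma\rhd\lambda x{:}A.\,v:A\multimap B}\qquad
 \frac{\Gamma\rhd v:A\multimap B\quad\Delta\rhd w:A}{\Gamma,\Delta\rhd v\at w:B}\qquad
 \frac{\Gamma\rhd v:A\quad\Theta\rhd e:A\quad\Delta,\Theta\rhd w:B}
      {\Gamma,\Delta\rhd\Let{e}{v}{w}:B}
\end{gather*}
\hrule
\begin{gather*}
 (\beta)\ \ (\lambda x.\,v)\at w=v[w/x]\qquad\qquad
 (\eta)\ \ \lambda x.\,(v\at x)=v\\
 (\beta_e)\ \ \Let{e}{e\sigma}{w}=w\sigma\qquad\qquad
 (\eta_e)\ \ \Let{e}{v}{u[e/z]}=u[v/z]\\
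 (\gamma_e)\ \ u[(\Let{e}{v}{w})/z]=\Let{e}{v}{u[w/z]}
\end{gather*}
\hrule
\begin{gather*}
 \frac{}{v=_\top v}\,\textbf{(refl)}\qquad
 \frac{u=_q v\quad v=_r w}{u=_{q\cdot r}w}\,\textbf{(trans)}\qquad
 \frac{v=_q w\quad r\le q}{v=_r w}\,\textbf{(weak)}\\[4pt]
 \frac{v=_{q_i}w\quad(1\le i\le n)}{v=_{q_1\vee\dots\vee q_n}w}\,\textbf{(join)}\qquad
 \frac{v=_r w\ \text{ for all } r\ll q}{v=_q w}\,\textbf{(arch)}\qquad
 \frac{v=_q v'\quad w=_r w'}{v[w/x]=_{q\cdot r}v'[w'/x]}\,\textbf{(subst)}\\[4pt]
 \frac{v_i=_{q_i}w_i\quad(1\le i\le n)}
      {t(v_1,\dots,v_n)=_{q_1\cdots q_n}t(w_1,\dots,w_n)}\,\textbf{(comp)}
\end{gather*}
\caption{Terms, equations and rules. In $(\beta_e)$, $\sigma$ substitutes terms for
the variables of $e$. All labels lie in $\Bas$, and \textbf{(join)} allows $n=0$.
In \textbf{(comp)}, $t$ is any of the term formers $\otimes$, $\omega$, $\lambda x$,
$\at$ and $\mathtt{let}\ e$.}
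\label{fig:rules}
\end{figure}

\begin{defi}
A \emph{$\V$-equation} $\Gamma\rhd v=_q w:A$ consists of two terms of type $A$ in
context $\Gamma$ and a label $q\in\Bas$. We write $v=w$ for the pair $v=_\top w$,
$w=_\top v$. A \emph{theory} consists of ground types, operation symbols and a class
of $\V$-equations, its axioms. Its \emph{theorems} are generated from the axioms by
the equations and rules of Figure~\ref{fig:rules}.
\end{defi}

In~\cite{DN23} contexts are lists, combined by shuffling, and a further rule permutes
the context of a $\V$-equation. The theorems are the same. Indeed, an order on the
context of a conclusion induces orders on those of the premisses, with bound
variables last, and it is a shuffle of its restrictions.

\subsection{Semantics}
An \emph{interpretation} in an enriched autonomous category $\catC$ assigns an object
to each ground type, hence an object $\sem A$ to each type, and a morphism
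$\sem\omega:\sem{A_1}\otimes\dots\otimes\sem{A_n}\to\sem A$ to each operation symbol.
A context $\Gamma$ becomes a stage on labelling $x:A$ by $\sem A$. An order on
$\Gamma$ gives the pattern $p_\Gamma=x_1\otimes\dots\otimes x_n$, which is $\unit$ if
$n=0$. A term $\Gamma\rhd v:A$ then denotes a morphism $\sem v:|p_\Gamma|\to\sem A$:
\begin{equation}\label{sem}
\begin{gathered}
 \sem x=\id,\qquad \sem\unit=\id,\qquad
 \sem{v\otimes w}=(\sem v\otimes\sem w)\circ\kappa,\qquad
 \sem{v\at w}=\app\circ(\sem v\otimes\sem w)\circ\kappa,\\
 \sem{\omega(v_1,\dots,v_n)}
   =\sem\omega\circ(\sem{v_1}\otimes\dots\otimes\sem{v_n})\circ\kappa,\\
 \sem{\lambda x.\,v}=\overline{\sem v\circ\kappa},\qquad
 \sem{\Let{e}{v}{w}}=\sem w\circ\kappa\circ(\id\otimes\sem v)\circ\kappa .
\end{gathered}
\end{equation}
Each $\kappa$ runs between the evident patterns. In the last clause these are
$p_{\Gamma,\Delta}\to p_\Delta\otimes p_\Gamma$ and
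$p_\Delta\otimes e\to p_{\Delta,\Theta}$. This is the semantics of~\cite{DN23},
where each $\kappa$ is written out as a particular rearrangement and, in the last
clause, $\sem v$ is moved to the left factor by naturality of $\sw$.

\begin{defi}
An interpretation \emph{satisfies} $v=_q w$ if $q\le d(\sem v,\sem w)$. A \emph{model}
of a theory is an interpretation in a locally small enriched autonomous category
that satisfies the axioms.
\end{defi}

\section{From morphisms to elements}
\label{sec:main}

\subsection{Elements and abstraction}
Fix an enriched autonomous category $\catC$.

\begin{defi}
An \emph{element} of $X$ at stage $S$ is an equivalence class $[f,p]$, where $p$ is a
pattern on $S$, $f:|p|\to X$ is a morphism, and $(f,p)$ is identified with
$(f\circ\kappa_{p',p},\,p')$. We put
\[
 g([f,p])=[g\circ f,\,p],\qquad
 [f,p]\otimes[g,p']=[f\otimes g,\,p\otimes p'],\qquad
 d([f,p],[g,p])=d(f,g),
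\]
and $h\at a=\app(h\otimes a)$. Elements are tensored only when their stages are
disjoint.
\end{defi}

All of this is well defined, by coherence and because $\kappa$ is invertible. We
identify a pattern $p$ with the element $[\id,p]$, so that $[f,p]=f(p)$. By
construction, for every pattern $p$ on $S$,
\begin{equation}\label{P}\tag{P}
 f\mapsto f(p)\ \text{ is an isometry from }\catC(|p|,X)
 \text{ onto the elements of $X$ at stage $S$.}
\end{equation}
The structure of $\catC$ acts on elements as follows:
\begin{equation}\label{E}\tag{E}
\begin{aligned}
 \id(a)&=a, & \alpha(a\otimes(b\otimes c))&=(a\otimes b)\otimes c,\\
 (g\circ f)(a)&=g(f(a)), & \ell(\unit\otimes a)&=a,\\
 (f\otimes g)(a\otimes b)&=f(a)\otimes g(b),\qquad & \rho(a\otimes\unit)&=a,\\
 \app(h\otimes a)&=h\at a, & \sw(a\otimes b)&=b\otimes a.
\end{aligned}
\end{equation}
The left column follows from the definitions and the functoriality of $\otimes$. The
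right column holds for patterns by the definition of an element, and then in general
by naturality. For example,
$\sw(f(p)\otimes g(p'))=(g\otimes f)(\sw(p\otimes p'))=g(p')\otimes f(p)$.

A \emph{substitution} $\sigma$ on $S$ assigns to each $x\in S$ an element of $|x|$,
at pairwise disjoint stages. Variables that we do not mention are sent to themselves.
Replacing each $x$ by $\sigma(x)$ turns a pattern $p$ into an element $p\sigma$. By
\eqref{E} and induction on rearrangements,
\begin{equation}\label{R}\tag{R}
 \text{a rearrangement from $p$ to $p'$ denotes a morphism that sends
 $p\sigma$ to $p'\sigma$.}
\end{equation}
Hence the formula $f(p)\sigma=f(p\sigma)$ defines substitution on all elements,
independently of the choice of $p$. By the left column of \eqref{E}, it commutes with
$g(-)$, $\otimes$ and $\at$.

\begin{lem}[Abstraction]\label{lem:abs}
Let $p$ be a pattern on $S'$ and $m$ an element of $Y$ at stage $S\uplus S'$. There is
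a unique element $\Lambda p.\,m$ of $|p|\multimap Y$ at stage $S$ such that
$(\Lambda p.\,m)\at p=m$. Moreover:
\begin{enumerate}
\item $d(\Lambda p.\,m,\ \Lambda p.\,m')=d(m,m')$;
\item $(\Lambda p.\,m)\at(p\sigma)=m\sigma$ if $\sigma$ is a substitution on $S'$
  whose stages avoid $S$;
\item $(\Lambda p.\,m)\sigma=\Lambda p.\,(m\sigma)$ if $\sigma$ is a substitution on
  $S$ whose stages avoid $S'$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a pattern $s$ on $S$. By \eqref{P}, $m=f(s\otimes p)$ for a unique $f$, and any
candidate for $\Lambda p.\,m$ is $g(s)$ for a unique $g$. Since
$g(s)\at p=(\app\circ(g\otimes\id))(s\otimes p)$, the required equation says that
$g=\overline f$. Thus $\Lambda p.\,m=\overline f(s)$, and (1) follows from \eqref{enr}.
Applying $\sigma$ to $(\Lambda p.\,m)\at p=m$ gives (2) directly and (3) by uniqueness.
\end{proof}

Now fix an interpretation in $\catC$. To a term $\Gamma\rhd v:A$ we attach the element
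$\el v=\sem v(p_\Gamma)$.

\begin{lem}\label{lem:den}
The elements attached to terms satisfy
\begin{gather*}
 \el x=x,\qquad \el\unit=\unit,\qquad
 \el{v\otimes w}=\el v\otimes\el w,\qquad \el{v\at w}=\el v\at\el w,\\
 \el{\omega(v_1,\dots,v_n)}=\sem\omega(\el{v_1}\otimes\dots\otimes\el{v_n}),\\
 \el{\lambda x.\,v}=\Lambda x.\,\el v,\qquad
 \el{\Let{e}{v}{w}}=(\Lambda e.\,\el w)\at\el v .
\end{gather*}
Consequently $\el v$ does not depend on the order of $\Gamma$. For a substitution
$\sigma$ of terms we have $\el{v\sigma}=\el v\el\sigma$, where
$\el\sigma(x)=\el{\sigma(x)}$.
\end{lem}

\begin{proof}
Apply each clause of \eqref{sem} to the pattern of its context. The first five
equations follow at once from \eqref{R} and \eqref{E}. For the sixth, put
$f=\sem v\circ\kappa$. Then $\el v=f(p_\Gamma\otimes x)$, so
$\Lambda x.\,\el v=\overline f(p_\Gamma)=\el{\lambda x.\,v}$. For the seventh, put
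$f=\sem w\circ\kappa$. Then $\el w=f(p_\Delta\otimes e)$, so
\[
 (\Lambda e.\,\el w)\at\el v=\overline f(p_\Delta)\at\el v
 =f(p_\Delta\otimes\el v)=\el{\Let{e}{v}{w}} .
\]
The consequences follow by induction on $v$, because the operations on the right-hand
sides do not refer to an order and commute with substitution.
\end{proof}

\begin{prop}\label{prop:sound}
A model of a theory satisfies all of its theorems.
\end{prop}

\begin{proof}
By \eqref{P}, $v=_q w$ is satisfied exactly when $q\le d(\el v,\el w)$. We use
Lemma~\ref{lem:den} throughout.

First, the two sides of each equation in Figure~\ref{fig:rules} have the same element.
For $(\beta)$ and $(\beta_e)$ this is Lemma~\ref{lem:abs}(2), and for $(\eta)$ it is
the uniqueness in that lemma. For $(\eta_e)$ put $m=\el u$. Then
$(\Lambda z.\,m)\at e=m[e/z]$, so $\Lambda e.\,m[e/z]=\Lambda z.\,m$ by uniqueness.
Therefore
\[
 \el{\Let{e}{v}{u[e/z]}}=(\Lambda z.\,m)\at\el v=m[\el v/z]=\el{u[v/z]} .
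\]
The equation $(\gamma_e)$ follows from those already checked:
\begin{align*}
 \el{u[(\Let{e}{v}{w})/z]}
 &=\el{\Let{e}{v}{u[(\Let{e}{e}{w})/z]}} &&\{\text{by }(\eta_e)\}\\
 &=\el{\Let{e}{v}{u[w/z]}} &&\{\text{by }(\beta_e)\}.
\end{align*}

Next, \textbf{(refl)} and \textbf{(trans)} are the axioms of a $\V$-category,
\textbf{(weak)} and \textbf{(join)} hold in any lattice, and \textbf{(arch)} follows
from \eqref{basis}. By \eqref{enr}, each $g(-)$ is non-expansive and
$d(a,a')\cdot d(b,b')\le d(a\otimes b,\,a'\otimes b')$. Abstraction preserves $d$.
Every term former is interpreted by a composite of these three operations, which gives
\textbf{(comp)}. It also gives \textbf{(subst)}, since
$\el{v[w/x]}=(\Lambda x.\,\el v)\at\el w$.
\end{proof}

\subsection{The syntactic category}
Fix a theory $\T$. For terms with the same context and type, put
\[
 d(v,w)=\bigvee\{q\in\Bas\mid v=_q w\text{ is a theorem}\}.
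\]

\begin{lem}\label{lem:labels}
A $\V$-equation $v=_q w$ is a theorem if and only if $q\le d(v,w)$.
\end{lem}

\begin{proof}
Necessity is clear. Suppose $q\le d(v,w)$, and let $r\in\Bas$ with $r\ll q$. Then $r$
lies below a finite join of derivable labels, so $v=_r w$ by \textbf{(join)} and
\textbf{(weak)}. Now apply \textbf{(arch)}.
\end{proof}

Products distribute over joins, so \textbf{(refl)}, \textbf{(trans)}, \textbf{(subst)}
and \textbf{(comp)} turn into inequalities for $d$, such as
$d(v,v')\cdot d(w,w')\le d(v[w/x],v'[w'/x])$. From now on we identify $v$ and $w$ when
$v=w$ is a theorem, that is, when $d(v,w)=d(w,v)=\top$. The inequalities show that $d$,
the term formers and substitution respect this identification. The terms of type $A$ in
context $\Gamma$ thus form a separated $\V$-category $\Tm(\Gamma;A)$.

The category $\Syn(\T)$ has the types as objects and $\Tm(z:A;B)$ as the hom-set from
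$A$ to $B$. The theory is \emph{varietal} if these hom-sets are small; nothing in this
subsection requires it. For a morphism $f:A\to B$ and a term $a$ of type $A$ we write
$f(a)=f[a/z]$. Stages are now contexts, and a pattern $p$ is a term of type $|p|$. The
next lemma is the syntactic counterpart of \eqref{P}.

\begin{lem}[Patterns]\label{lem:pat}
For every pattern $p$ on $\Gamma$, the map $f\mapsto f(p)$ is an isometry from
$\Tm(z:|p|;B)$ onto $\Tm(\Gamma;B)$.
\end{lem}

\begin{proof}
Let $\Theta\rhd e:A$ be an elementary pattern. The maps $u\mapsto u[e/z]$ and
$w\mapsto\Let{e}{z}{w}$ between $\Tm(\Delta,z:A;B)$ and $\Tm(\Delta,\Theta;B)$ are
non-expansive. They are mutually inverse by $(\beta_e)$ and $(\eta_e)$, hence
isometries. Renaming a variable is an isometry too. Every pattern is obtained from $z$
by finitely many substitutions of these two kinds.
\end{proof}

\begin{prop}\label{prop:syn}
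With $I$, $\otimes$ and $\multimap$ given on objects by the type formers, $\Syn(\T)$ is
an enriched autonomous category in which \eqref{E} and \eqref{R} hold for terms.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:pat}, we may define a morphism, or test an equation between
morphisms, on any one pattern. So take \eqref{E}, with distinct variables for
$a,b,c,h$, as the \emph{definition} of $\id$, $\circ$, $\otimes$, $\app$, $\alpha$,
$\ell$, $\rho$ and $\sw$. Read backwards, the relevant equations define $\alpha^{-1}$,
$\ell^{-1}$ and $\rho^{-1}$. By substitution \eqref{E} holds for all terms, and
\eqref{R} follows by the same induction as before.

The pentagon, the triangle, the hexagon, the law $\sw\circ\sw=\id$ and the inverse laws
for $\alpha,\ell,\rho$ each equate two rearrangements from some $p$ to some $p'$. They
hold because both sides send $p$ to $p'$. For each remaining axiom of a symmetric
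monoidal category, \eqref{E} shows that both sides act as follows.
\[
\begin{array}{lrcl}
 \text{associativity of }\circ & x&\mapsto&h(g(f(x)))\\
 \text{unit laws for }\circ & x&\mapsto&f(x)\\
 \otimes\text{ preserves }\id & x\otimes y&\mapsto&x\otimes y\\
 \otimes\text{ preserves }\circ & x\otimes y&\mapsto&g(f(x))\otimes g'(f'(y))\\
 \text{naturality of }\alpha & x\otimes(y\otimes z)&\mapsto&(f(x)\otimes g(y))\otimes h(z)\\
 \text{naturality of }\ell\text{ and }\rho\quad
   & \unit\otimes x,\ \ x\otimes\unit&\mapsto&f(x)\\
 \text{naturality of }\sw & x\otimes y&\mapsto&g(y)\otimes f(x)
\end{array}
\]
Distances may also be computed on a pattern. So the two inequalities in \eqref{enr} are
\textbf{(subst)} applied to $g(f(x))$ and \textbf{(comp)} applied to
$f(x)\otimes g(y)$.

Finally, $\app\circ(g\otimes\id)$ sends $z\otimes x$ to $g(z)\at x$. Under
Lemma~\ref{lem:pat}, the map $g\mapsto\app\circ(g\otimes\id)$ is therefore
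\[
 \Tm(z:A;\,B\multimap C)\longrightarrow\Tm(z:A,x:B;\,C),\qquad v\longmapsto v\at x .
\]
It is non-expansive, and by $(\beta)$ and $(\eta)$ it has the non-expansive inverse
$w\mapsto\lambda x.\,w$. Hence $\app$ has the universal property of evaluation, and
currying is an isometry.
\end{proof}

\subsection{Soundness and completeness}
Send an element $[f,p]$ of $\Syn(\T)$ to the term $f(p)$. This map is well defined by
\eqref{R}. It is an isometry at each stage by Lemma~\ref{lem:pat}, and it preserves
patterns, $g(-)$, $\otimes$ and $\at$ by \eqref{E}. We may therefore say that
\emph{the elements of $\Syn(\T)$ are the terms of $\T$}.

The \emph{generic interpretation} in $\Syn(\T)$ sends each ground type to itself, so
that $\sem A=A$. It defines $\sem\omega$ by
$\sem\omega(x_1\otimes\dots\otimes x_n)=\omega(x_1,\dots,x_n)$.

\begin{lem}\label{lem:gen}
In the generic interpretation, $\el v=v$ for every term $v$.
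\end{lem}

\begin{proof}
We use induction on $v$ and the equations of Lemma~\ref{lem:den}. The first five cases
are immediate. For the other two, it suffices to exhibit terms with the property that
characterises $\Lambda$. By $(\beta)$ and $(\beta_e)$,
\[
 (\lambda x.\,v)\at x=v\qquad\text{and}\qquad(\lambda z.\,\Let{e}{z}{w})\at e=w .
\]
Hence $\Lambda x.\,v=\lambda x.\,v$, and
$(\Lambda e.\,w)\at v=(\lambda z.\,\Let{e}{z}{w})\at v=\Let{e}{v}{w}$.
\end{proof}

\begin{thm}[Soundness and completeness]\label{thm:complete}
A $\V$-equation is a theorem of a varietal theory if and only if every model of the
theory satisfies it.
\end{thm}

\begin{proof}
Soundness is Proposition~\ref{prop:sound}. By Lemmas~\ref{lem:gen}
and~\ref{lem:labels}, the generic interpretation satisfies $v=_q w$ exactly when
$v=_q w$ is a theorem. So it is a model, and it satisfies nothing but theorems.
\end{proof}

\subsection{Equivalence between theories and enriched autonomous categories}
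Let $\Aut$ be the category of locally small enriched autonomous categories and
isomorphism classes of enriched autonomous functors. The isomorphisms we construct are
monoidal, so it does not matter whether this is required of them. As in~\cite{DN23},
the category $\Theo$ has the varietal theories as objects, with
\[
 \Theo(\T,\T')=\Aut(\Syn(\T),\Syn(\T')).
\]
Thus $\Syn:\Theo\to\Aut$ is full and faithful by definition, and the task is to present
every object of $\Aut$ by a theory.

\begin{lem}\label{lem:J}
For a model $M$ of $\T$ in $\catC$, the assignments $A\mapsto\sem A$ and
$f\mapsto\sem f$ define a strict enriched autonomous functor $J_M:\Syn(\T)\to\catC$.
\end{lem}

\begin{proof}
Soundness gives $d(v,w)\le d(\sem v,\sem w)$. As $\catC$ is separated, $J_M$ is well
defined and non-expansive. By Lemma~\ref{lem:den}, $\el{-}$ preserves patterns,
$\otimes$ and $\at$, and $\el{f(a)}=\sem f(\el a)$. So $\el{-}$ carries each defining
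equation of $\Syn(\T)$ to the same equation of \eqref{E} in $\catC$, where by \eqref{P}
it has only one solution. For example,
\[
 \sem{f\otimes g}(x\otimes y)=\el{f(x)\otimes g(y)}=\sem f(x)\otimes\sem g(y)
\]
forces $\sem{f\otimes g}=\sem f\otimes\sem g$. Hence $J_M$ preserves $\id$, $\circ$,
$\otimes$, $\app$, $\alpha$, $\ell$, $\rho$ and $\sw$ exactly.
\end{proof}

\begin{defi}[Internal language]
For $\catC$ in $\Aut$, the theory $\Lng(\catC)$ has a ground type $\underline X$ for
each object $X$, and a symbol $\underline f:\underline X\to\underline Y$ for each
morphism $f:X\to Y$. These are interpreted in $\catC$ by $X$ and $f$. For each type $A$
it also has symbols $i_A:A\to\underline{\sem A}$ and $j_A:\underline{\sem A}\to A$,
both interpreted by the identity. Its axioms are all the $\V$-equations that this
interpretation satisfies. In particular $i_A$ and $j_A$ are provably inverse.
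\end{defi}

\begin{thm}\label{thm:int}
The theory $\Lng(\catC)$ is varietal. There are enriched autonomous functors
$J:\Syn(\Lng(\catC))\to\catC$ and $K:\catC\to\Syn(\Lng(\catC))$ such that $J$ is strict,
$JK=\mathrm{Id}$, and $KJ$ is monoidally isomorphic to $\mathrm{Id}$.
\end{thm}

\begin{proof}
The interpretation above is a model; let $J$ be its functor. By soundness every theorem
of $\Lng(\catC)$ is already an axiom, so \eqref{basis} gives
\[
 d(v,w)=\bigvee\{q\in\Bas\mid q\le d(\sem v,\sem w)\}=d(\sem v,\sem w).
\]
By separation, $J$ is faithful. It is full, since any $f:\sem A\to\sem B$ is the image of
$j_B(\underline f(i_A(z)))$. So $J$ is an isometry on hom-sets, and $\Lng(\catC)$ is
varietal.

Put $KX=\underline X$, and let $Kf$ be the unique morphism with $JKf=f$. Then $K$ is a
functor and preserves $d$. Let
\[
 u:I\to KI,\qquad \mu:KX\otimes KY\to K(X\otimes Y),\qquad \iota:A\to KJA
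\]
be the unique morphisms that $J$ sends to identities. They are invertible, because $J$
is full and faithful. Consider the diagrams stating that $(K,u,\mu)$ is a symmetric
monoidal functor and that $\iota$ is a monoidal natural transformation. Being strict,
$J$ sends them to the corresponding diagrams for the identity functor of $\catC$ and
the identity transformation of $J$. These commute, and $J$ is faithful, so the original
diagrams commute. Lastly, $J$ sends the map $\theta$ of $K$ to $\overline\app=\id$, so
$\theta$ is invertible.
\end{proof}

\begin{thm}[Equivalence]\label{thm:equiv}
The functor $\Syn:\Theo\to\Aut$ is an equivalence of categories. A quasi-inverse sends
$\catC$ to $\Lng(\catC)$, and the class of $F:\catC\to\catD$ to the class of
$K_\catD FJ_\catC$.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:int}, $[J_\catC]:\Syn(\Lng(\catC))\to\catC$ is an isomorphism in
$\Aut$ with inverse $[K_\catC]$. On morphisms, $\Lng$ is conjugation by these
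isomorphisms. So it is a functor, and $[J_\catC]$ is natural in $\catC$. By the
definition of $\Theo$, the components at $\catC=\Syn(\T)$ form a natural isomorphism
$\Lng(\Syn(\T))\cong\T$.
\end{proof}

\section{Concluding notes}
\label{sec:concl}

\subsection{Symmetric and affine theories}
A theory is \emph{symmetric} if its theorems are closed under the rule that infers
$w=_q v$ from $v=_q w$. In that case $d$ is symmetric on the hom-sets of $\Syn(\T)$.
Conversely, if $d$ is symmetric on the hom-sets of $\catC$, then the rule is sound in
$\catC$ and $\Lng(\catC)$ is symmetric. So Theorems~\ref{thm:complete}
and~\ref{thm:equiv} hold for symmetric theories and symmetric distances, which includes
the metric and ultrametric cases.

The \emph{affine} calculus of~\cite[\S5.1]{DN23} adds a term former $\dis$, with
$\dis(v):I$ for every term $v$, and its instance of \textbf{(comp)}. It also adds, for
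each $x_1:A_1,\dots,x_n:A_n\rhd v:I$, the equation
\[
 v=\Let{\unit}{\dis(x_1)}{\cdots\ \Let{\unit}{\dis(x_{n-1})}{\dis(x_n)}} .
\]
In its models $I$ is terminal and $\sem{\dis(v)}={!}\circ\sem v$. The new clause
$\el{\dis(v)}={!}(\el v)$ has the form $g(-)$, so Lemma~\ref{lem:den} and the soundness
of the rules are unaffected. The new equation is sound because, by \eqref{P}, $I$ has one
element at each stage. For $n=1$ it says that $\dis(z)$ is the only morphism $A\to I$ in
$\Syn(\T)$. Thus $I$ is terminal there and ${!}(v)=\dis(v)$, which is the extra case of
Lemma~\ref{lem:gen}. Nothing else changes, so both theorems hold for affine theories and
categories with terminal unit.

\subsection{Models as functors}
In~\cite{DN23} the equivalence is reached through a correspondence between models and
functors. We did not need it, but it explains the morphisms of $\Theo$ and is now easy to
obtain. The isomorphisms $h_A$ below are those of~\cite[\S2.2]{DN23}.

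\begin{prop}
The map $M\mapsto J_M$ is a bijection from the models of $\T$ in $\catC$ to the strict
enriched autonomous functors $\Syn(\T)\to\catC$. Every enriched autonomous functor
$\Syn(\T)\to\catC$ is monoidally isomorphic to a strict one.
\end{prop}

\begin{proof}
A model $M$ is recovered by applying $J_M$ to the generic interpretation of the ground
types and operation symbols. Conversely, let $F$ be strict, and let $M$ be the
interpretation obtained from $F$ in this way. The functor $F$ acts on elements by
$[f,p]\mapsto[Ff,p]$. This action preserves patterns, $\otimes$ and $\at$, and turns
$g(-)$ into $(Fg)(-)$. By uniqueness it preserves $\Lambda$. So by
Lemmas~\ref{lem:den} and~\ref{lem:gen} it sends each term $v$ to $\el v_M$. Since $F$ is
non-expansive, $M$ is a model, and $J_M=F$.

For arbitrary $(F,u,\mu)$, let $F'$ agree with $F$ on ground types and commute with the
type formers. Define isomorphisms $h_A:F'A\to FA$ by $h_X=\id$ for ground $X$ and
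\[
 h_I=u,\qquad h_{A\otimes B}=\mu\circ(h_A\otimes h_B),\qquad
 h_{A\multimap B}=\theta^{-1}\circ(h_A^{-1}\multimap h_B).
\]
Put $F'f=h^{-1}\circ Ff\circ h$, and transport the monoidal structure of $F$ along $h$.
Then $F'$ is non-expansive and $h$ is a monoidal isomorphism. The first two equations
say that the transported $u$ and $\mu$ are identities. The third gives
$F'\app=h_B^{-1}\circ\app\circ((h_A^{-1}\multimap h_B)\otimes h_A)=\app$. So $F'$ is
strict.
\end{proof}

\begin{thebibliography}{MMPR05}

\bibitem[Abr93]{Abr93}
S.~Abramsky. Computational interpretations of linear logic.
\emph{Theoretical Computer Science} 111:3--57, 1993.

\bibitem[DM82]{DM82}
P.~Deligne and J.~S.~Milne. Tannakian categories. In \emph{Hodge Cycles, Motives, and
Shimura Varieties}, Lecture Notes in Mathematics 900. Springer, 1982.

\bibitem[DN22]{DN22}
F.~Dahlqvist and R.~Neves. An internal language for categories enriched over
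generalised metric spaces. In \emph{CSL 2022}. arXiv:2105.08473.

\bibitem[DN23a]{DN23}
F.~Dahlqvist and R.~Neves. The syntactic side of autonomous categories enriched over
generalised metric spaces. \emph{Logical Methods in Computer Science} 19(4:31), 2023.
arXiv:2208.14356.

\bibitem[DN23b]{DN23b}
F.~Dahlqvist and R.~Neves. A complete $\V$-equational system for graded
$\lambda$-calculus. arXiv:2304.02082, 2023.

\bibitem[Her00]{Her00}
C.~Hermida. Representable multicategories.
\emph{Advances in Mathematics} 151:164--225, 2000.

\bibitem[Jay89]{Jay89}
C.~B.~Jay. Languages for monoidal categories.
\emph{Journal of Pure and Applied Algebra} 59:61--85, 1989.

\bibitem[Lam69]{Lam69}
J.~Lambek. Deductive systems and categories II: Standard constructions and closed
categories. In Lecture Notes in Mathematics 86. Springer, 1969.

\bibitem[Lam89]{Lam89}
J.~Lambek. Multicategories revisited. In \emph{Categories in Computer Science and
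Logic}, Contemporary Mathematics 92. AMS, 1989.

\bibitem[LRSZ24]{LRSZ24}
G.~Lobbia, W.~R\'o\.zowski, R.~Sarkis and F.~Zanasi. Quantitative monoidal algebra:
axiomatising distance with string diagrams. arXiv:2410.09229, 2024.

\bibitem[Mac98]{Mac98}
S.~Mac~Lane. \emph{Categories for the Working Mathematician}, second edition.
Springer, 1998.

\bibitem[MMPR05]{MMPR05}
M.~E.~Maietti, P.~Maneggia, V.~de~Paiva and E.~Ritter. Relating categorical semantics
for intuitionistic linear logic. \emph{Applied Categorical Structures} 13:1--36, 2005.

\bibitem[MPP16]{MPP16}
R.~Mardare, P.~Panangaden and G.~Plotkin. Quantitative algebraic reasoning.
In \emph{LICS 2016}.

\bibitem[MRA93]{MRA93}
I.~Mackie, L.~Rom\'an and S.~Abramsky. An internal language for autonomous categories.
\emph{Applied Categorical Structures} 1:311--343, 1993.

\bibitem[NS26]{NS26}
R.~Neves and B.~Salgado. Quantalic lambda-calculus and additive disjunction.
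arXiv:2608.06120, 2026.

\bibitem[Oli23]{Oli23}
F.~Olimpieri. Coherence by normalization for linear multicategorical structures.
arXiv:2302.05755, 2023.

\bibitem[Shu16]{Shu16}
M.~Shulman. \emph{Categorical Logic from a Categorical Point of View}.
Draft lecture notes, 2016.

\end{thebibliography}

\end{document}
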